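# Variable Version Lovász Local Lemma: The Boundary in One Sweep

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Li, Liu, Wang and Xia determined the exact range of the variable version Lovász Local Lemma (variable-LLL). In every direction, its boundary is the optimum of a finite program in which each variable takes as many values as there are events depending on it. Their proof has four stages, with three separate inductions and a passage to the limit. We derive the theorem from one lemma, whose proof visits each variable once and uses only Fubini's theorem, the law of large numbers and a homogeneous linear system. We also give a short proof of their criterion for a gap between variable-LLL and Shearer's bound.

## 1 Introduction

The Lovász Local Lemma (LLL) [3] gives conditions under which, with positive probability, none of the bad events $A_1,\dots,A_n$ occurs. In its abstract version we know the probabilities of the events and a *dependency graph* $G$ on $[n]$: each $A_i$ is independent of the family of the other events not adjacent to it. The *abstract interior* $\mathcal I_a(G)$ consists of the vectors $\mathbf p\in(0,1)^n$ for which this information forces $\mathbb P(\bigcup_iA_i)<1$. Shearer described it through the polynomials

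$$Z_{\mathbf p}(S)=\sum_{T\subseteq S,\ T\text{ independent in }G}(-1)^{|T|}\prod_{i\in T}p_i .$$

**Theorem 1** ([13]; see [7, Theorem 1.2] for this form). *A vector $\mathbf p\in(0,1)^n$ belongs to $\mathcal I_a(G)$ if and only if $Z_{\mathbf p}(S)>0$ for all $S\subseteq[n]$.*

In applications the events are usually functions of independent variables $X_1,\dots,X_m$. A bigraph $H=([n],[m],E)$ then records which variables each event may use: $A_i$ is determined by the $X_j$ with $(i,j)\in E$. Joining events that share a variable gives the *base graph* $G_H$, which is a dependency graph. The region $\mathcal I(H)$ in which such events can always be avoided therefore contains $\mathcal I_a(G_H)$, and it can be larger [9].

He, Li, Liu, Wang and Xia [5] solved two problems about this region.

1. **VLLL problem.** Where is the boundary of $\mathcal I(H)$?
2. **Gap problem.** In which directions does it agree with Shearer's boundary?

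Their answer to the first is the main theorem of [5], and our aim is a simpler proof of it. We then treat their answer to the second. Neither proof uses a result of [5], and only the second uses Theorem 1.

### 1.1 Related Work

The closest work is the original proof [5, Lemmas 11–14]. It first approximates arbitrary events by discrete ones, using level sets and two-sided error bounds. Next it reduces the number of values of each variable by triangulating the boundary of a convex hull. It then lets the error tend to zero. Finally it shows that the limit has the right probabilities, by moving thin slabs between neighboring events. Our way of passing slack from one event to another is a variant of this last idea.

Reducing the support of one variable at a time by Carathéodory's argument is an established technique. For the density Turán problem, where the variables are finite and each event uses two of them, the degree bound is due to Bondy, Shen, Thomassé and Thomassen [1] and to Nagy [10]. Nagy also showed that the critical density is attained exactly; see [2, Theorems 2.2 and 2.3]. Rosset, Gisin and Wolfe [11] applied the technique to arbitrary independent variables in networks. They preserve the whole joint distribution. This requires a Carathéodory theorem for means over non-closed sets and, in our setting, gives bounds exponential in $n$.

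For the gap problem we use the two recurrences behind Shearer's proof, as presented by Harvey and Vondrák [4]. We combine them with a connectivity argument of a kind familiar from the study of the first zero of the independence polynomial [12]. He, Li and Sun [6] study quantitatively how overlaps between adjacent events allow one to exceed Shearer's bound.

## Notation

- $H=([n],[m],E)$: a connected bigraph, with events $i\in[n]$ and variables $j\in[m]$, where $n,m\ge1$.
- $\mathcal N(j)$: the set of events adjacent to the variable $j$.
- $\mathbf d=(d_1,\dots,d_m)$: the vector of degrees $d_j=|\mathcal N(j)|$.
- $\Gamma(i)$: the neighborhood of $i$ in a dependency graph.
- $\mathbb P(\mathcal A)$: the vector of probabilities of $\mathcal A=(A_1,\dots,A_n)$.
- $\mathbf u\le\mathbf w$: $u_i\le w_i$ for every $i$.
- $\mathbf u\ll\mathbf w$: $u_i<w_i$ for every $i$.

Connectedness is the standing assumption of [5, Section 3], once unused variables are discarded. Remarks 1 and 2 show that neither theorem holds without it.

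## 2 Results and Discussion

**The boundary of variable-LLL.** Call a system of events on $H$ a *cover* if its union has probability $1$. Call it *$\mathbf d$-discrete* if each $X_j$ takes at most $d_j$ values. Write $\partial(H)$ for the boundary of $\mathcal I(H)$. Section 3 gives the formal definitions.

**Theorem 2** ([5, Theorems 3 and 15]). *Let $\mathbf q\in(0,\infty)^n$ and $D=[d_1]\times\dots\times[d_m]$. The following program attains its optimum $\lambda^*$, and $\lambda\mathbf q\in\partial(H)$ if and only if $\lambda=\lambda^*$.*

$$
\begin{aligned}
\min\quad&\lambda\\
\text{s.t.}\quad
&\text{(a)}\ \ C_{i,\mathbf k}\in\{0,1\}\ \text{ and }\ \textstyle\sum_{i\in[n]}C_{i,\mathbf k}\ge1&&\text{for }\mathbf k\in D;\\
&\text{(b)}\ \ C_{i,\mathbf k}\text{ is constant in }k_j&&\text{for }(i,j)\notin E;\\
&\text{(c)}\ \ x_{jk}\ge0\ \text{ and }\ \textstyle\sum_{k\in[d_j]}x_{jk}=1&&\text{for }j\in[m];\\
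&\text{(d)}\ \ \textstyle\sum_{\mathbf k\in D}C_{i,\mathbf k}\prod_{j\in[m]}x_{jk_j}=\lambda q_i&&\text{for }i\in[n].
\end{aligned}
$$

*In particular, every boundary vector is the probability vector of a $\mathbf d$-discrete cover.*

The simplification comes from reversing the order of the argument. In [5] an optimal discrete cover is built as a limit of approximations to arbitrary covers. We start from the best $\mathbf d$-discrete cover and show that no cover improves on it. For this we need only preserve *strict upper bounds* on the probabilities.

Strict bounds survive sampling, so the level sets, the error bounds and the limit of approximations all disappear. Moreover, passing slack to the neighbors of a variable amounts to offering that variable one more value. Discretization, the degree bound and the transfer of slack thus become one operation, performed once per variable.

**The existence of a gap.** A system is *exclusive* if any two events adjacent in $G_H$ intersect with probability $0$. The bigraph $H$ is *gapless in the direction of* $\mathbf q$ if every multiple of $\mathbf q$ in $\mathcal I(H)$ also lies in $\mathcal I_a(G_H)$.

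**Theorem 3** ([5, Theorem 5]). *For $\mathbf q\in(0,\infty)^n$, the following are equivalent.*

1. *Every multiple of $\mathbf q$ in $\mathcal I(H)$ is the probability vector of an exclusive system on $H$.*
2. *The multiple of $\mathbf q$ in $\partial(H)$ is the probability vector of an exclusive system on $H$.*
3. *$H$ is gapless in the direction of $\mathbf q$.*

The difficulty here is to show that a cover on Shearer's boundary must be exclusive. In [5, Lemmas 27 and 29] this takes three inductions. We replace them with one extremal argument.

## 3 The Boundary of Variable-LLL

This section proves Theorem 2.

### 3.1 Systems and Covers

**Definition 1 (System).** A *system on $H$* consists of probability spaces $\Omega_1,\dots,\Omega_m$ and events $\mathcal A=(A_1,\dots,A_n)$ in their product, where $A_i$ is determined by the coordinates $X_j$ with $(i,j)\in E$. It is a *cover* if $\mathbb P(\bigcup_iA_i)=1$. It is *$\mathbf d$-discrete* if $|\Omega_j|\le d_j$ for all $j$.

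**Definition 2 (Interior and boundary).** The *interior* $\mathcal I(H)$ consists of the vectors in $(0,1)^n$ that are not the probability vector of a cover. The *boundary* $\partial(H)$ consists of those $\mathbf p\in(0,1]^n$ with $(1-\epsilon)\mathbf p\in\mathcal I(H)$ and $(1+\epsilon)\mathbf p\notin\mathcal I(H)$ for all $\epsilon\in(0,1)$.

In the geometric language of [5], each $\Omega_j$ is $[0,1]$ and the events are cylinders. Our proofs apply under that convention too. Bases of cylinders can be made Borel by changing null sets. Conversely, a discrete system is realized in the cube by cutting each axis into intervals whose lengths are the probabilities of the values.

The events of a system can be shrunk to any smaller probabilities, or enlarged to any larger probabilities up to $1$. In the cube one shrinks or enlarges the bases, since Lebesgue measure has no atoms. In general one first replaces each $\Omega_j$ by $\Omega_j\times[0,1]$.

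### 3.2 Proof of the Criterion

The lemma below turns an improvement of one probability into an improvement of all of them by a $\mathbf d$-discrete cover. The idea is to view a cover as a mixture of slices, one for each value of $X_j$, and to choose a better mixture.

**Lemma 4.** *Let $\mathbf p\in(0,\infty)^n$. If some cover $\mathcal A$ has $\mathbb P(\mathcal A)\le\mathbf p$ and $\mathbb P(\mathcal A)\ne\mathbf p$, then some $\mathbf d$-discrete cover $\mathcal A'$ has $\mathbb P(\mathcal A')\ll\mathbf p$.*

*Proof.* Call an event $i$ *slack* if $\mathbb P(A_i)<p_i$. Let $j$ be a variable with a slack neighbor $a$, and put $N=\mathcal N(j)$. We construct a new cover in which $X_j$ has at most $d_j$ values and every event in $N$ is slack. The other variables and the other events will not change.

Let $\Omega'=\prod_{l\ne j}\Omega_l$. A *slice* is a family $\mathcal B=(B_1,\dots,B_n)$ of events in $\Omega'$ such that

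- the union of the $B_i$ has probability $1$;
- each $B_i$ is determined by the variables adjacent to $i$ other than $j$;
- $B_i=A_i$ for $i\notin N$ (these $A_i$ do not involve $X_j$).

Write $\mathbf v(\mathcal B)=(\mathbb P(B_i))_{i\in N}$. By Fubini's theorem, fixing $X_j=t$ in $\mathcal A$ gives a slice $\mathcal A^t$ for almost every $t$, and the mean of $\mathbf v(\mathcal A^t)$ is $\mathbf b=(\mathbb P(A_i))_{i\in N}$. We get another slice by taking $B_a=\Omega'$ and $B_i=\emptyset$ for $i\in N\setminus\{a\}$. Its vector is the unit vector $\mathbf e_a$.

Fix $\epsilon\in(0,1)$ with $b_a+\epsilon<p_a$. Since $b_i\le p_i$ and $p_i>0$ for all $i\in N$,

$$(1-\epsilon)\mathbf b+\epsilon\,\mathbf e_a\ll\mathbf p|_N .$$

By the law of large numbers for independent samples of $X_j$, the vector $\mathbf b$ is a limit of finite averages of vectors of slices. The strict inequality persists when $\mathbf b$ is replaced by a close enough average. Hence there are slices $\mathcal B^1,\dots,\mathcal B^K$ and positive weights $x_1,\dots,x_K$ with sum $1$ such that

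$$\sum_{k=1}^Kx_k\,\mathbf v(\mathcal B^k)\ll\mathbf p|_N. \tag{1}$$

Choose them with $K$ as small as possible. If $K>d_j$, then the $d_j$ homogeneous equations

$$\sum_kc_k=0,\qquad\sum_kc_k\,\mathbb P(B_i^k)=0\quad(i\in N\setminus\{a\})$$

have a nonzero solution $\mathbf c$. Changing its sign if necessary, assume that $\sum_kc_k\,\mathbb P(B_a^k)\le0$. Some $c_k$ is negative, so we can increase $\tau$ from $0$ until an entry of $\mathbf x+\tau\mathbf c$ first vanishes. These weights still sum to $1$ and satisfy (1), but they use fewer slices. This contradiction shows that $K\le d_j$.

Now let $X_j$ take the value $k\in[K]$ with probability $x_k$, and replace each $A_i$ by $\bigcup_k(\{k\}\times B_i^k)$. By the definition of a slice, this is a cover on $H$ and the events outside $N$ are unchanged. By (1), every event in $N$ is slack.

Repeat this operation as long as some untreated variable has a slack neighbor. Slack events remain slack, and treated variables keep their values. At the end, the slack events and the treated variables form a nonempty set of vertices of $H$ that is closed under taking neighbors. Since $H$ is connected, every event is slack and every variable has been treated. ∎

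**Proof of Theorem 2.** Call a pair $(C,x)$ satisfying (a)–(c) a *table*, and let $P_i(C,x)$ be the left side of (d). A table describes a $\mathbf d$-discrete cover with probabilities $P_i$: take $\mathbb P(X_j=k)=x_{jk}$ and $A_i=\{\mathbf k:C_{i,\mathbf k}=1\}$. Conversely, a $\mathbf d$-discrete cover gives a table with the same probabilities. Delete the values of probability $0$, so that every point is covered, and then pad each $\Omega_j$ to size $d_j$ with zero-weight copies of a remaining value.

The tables form a compact set, which is nonempty because $C\equiv1$ is allowed. Choose a table minimizing the continuous function $\max_iP_i/q_i$, and call the minimum $\lambda^*$. It is positive, since $\sum_iP_i\ge1$. No $\mathbf d$-discrete cover has probability vector $\ll\lambda^*\mathbf q$, so Lemma 4 gives:

$$\text{every cover with }\mathbb P(\mathcal A)\le\lambda^*\mathbf q\text{ has }\mathbb P(\mathcal A)=\lambda^*\mathbf q. \tag{2}$$

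Applied to the chosen table, (2) shows that (d) holds with $\lambda=\lambda^*$. In particular, $\lambda^*\mathbf q\in(0,1]^n$. Any feasible solution has $\lambda=\max_iP_i/q_i\ge\lambda^*$, so $\lambda^*$ is the optimum of the program.

If $0<\lambda<\lambda^*$, then $\lambda\mathbf q\in(0,1)^n$, and by (2) no cover has this probability vector. If $\lambda\ge\lambda^*$ and $\lambda\mathbf q\in(0,1)^n$, then enlarging the events of the chosen table gives a cover with vector $\lambda\mathbf q$. Therefore

$$\lambda\mathbf q\in\mathcal I(H)\iff0<\lambda<\lambda^*. \tag{3}$$

It follows that $\lambda\mathbf q\in\partial(H)$ exactly when $\lambda=\lambda^*$. For the last assertion of the theorem, take $\mathbf q$ to be the given boundary vector. ∎

**Remark 1.** Suppose two events each have a single private variable, and let $\mathbf q=(\frac12,\frac14)$. Then (d) requires $\lambda/2,\lambda/4\in\{0,1\}$, and (a) excludes $\lambda=0$, so the program is infeasible. Thus connectedness is needed. As observed in [5], it costs no generality. Different components are independent, so the interior is the product of their interiors, and the boundary value of $\lambda$ is the least of their boundary values.

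## 4 The Gap between Abstract- and Variable-LLL

This section proves Theorem 3. The idea of the next lemma is to subtract from $Z_{\mathbf p}$ the largest possible multiple of the avoidance probability, and then to examine a smallest set on which the difference vanishes.

**Lemma 5.** *Let $A_1,\dots,A_n$ have a connected dependency graph $G$ and positive probabilities $\mathbf p$. Suppose that $\mathbb P(\bigcup_iA_i)=1$ and that $Z_{\mathbf p}(S)\ge0$ for all $S\subseteq[n]$. Then $\mathbb P(A_a\cap A_b)=0$ for every edge $ab$ of $G$.*

*Proof.* Write $Z=Z_{\mathbf p}$ and $\alpha(S)=\mathbb P(\bigcap_{i\in S}\overline{A_i})$. For $i\notin S$,

$$Z(S\cup\{i\})=Z(S)-p_iZ(S\setminus\Gamma(i)),\qquad\alpha(S\cup\{i\})\ge\alpha(S)-p_i\,\alpha(S\setminus\Gamma(i)).$$

The identity sorts independent sets by whether they contain $i$. For the inequality, note that $\alpha(S)-\alpha(S\cup\{i\})$ is at most the probability that $A_i$ occurs and no event of $S\setminus\Gamma(i)$ does. By independence, this probability is $p_i\,\alpha(S\setminus\Gamma(i))$.

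Let $c\ge0$ be the minimum of $Z(S)/\alpha(S)$ over the sets with $\alpha(S)>0$, and put $f=Z-c\alpha$. Then $f\ge0$ on all sets, and

$$f(S\cup\{i\})\le f(S)-p_if(S\setminus\Gamma(i))\qquad(i\notin S). \tag{4}$$

Since $\alpha([n])=0$, the minimum is attained at a proper subset of $[n]$, and $f$ vanishes there. Let $U$ be a smallest proper subset with $f(U)=0$. If $U\ne\emptyset$, then by connectedness some $i\notin U$ has a neighbor in $U$. Minimality gives $f(U\setminus\Gamma(i))>0$, so (4) gives $f(U\cup\{i\})<0$, which is impossible.

Hence $0=f(\emptyset)=1-c$, and so $f=Z-\alpha$. For an edge $ab$ we conclude that

$$0\le f(\{a,b\})=(1-p_a-p_b)-\bigl(1-p_a-p_b+\mathbb P(A_a\cap A_b)\bigr)=-\mathbb P(A_a\cap A_b).\qquad∎$$

**Proof of Theorem 3.** Let $\lambda^*$ be as in Theorem 2.

($1\Rightarrow3$): Let $\mathbf p=\lambda\mathbf q\in\mathcal I(H)$, and take an exclusive system with probability vector $\mathbf p$. The probability of $\bigcap_{i\in T}A_i$ is $\prod_{i\in T}p_i$ if $T$ is independent in $G_H$, and $0$ otherwise. By inclusion–exclusion, every $S\subseteq[n]$ satisfies

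$$Z_{\mathbf p}(S)=\mathbb P\Big(\bigcap_{i\in S}\overline{A_i}\Big)\ge\mathbb P\Big(\bigcap_{i\in[n]}\overline{A_i}\Big)>0 .$$

So $\mathbf p\in\mathcal I_a(G_H)$ by Theorem 1.

($3\Rightarrow2$): By (3) and gaplessness, $\lambda\mathbf q\in\mathcal I_a(G_H)$ for $0<\lambda<\lambda^*$. Theorem 1 and continuity give $Z_{\lambda^*\mathbf q}(S)\ge0$ for all $S$. Theorem 2 provides a cover with probability vector $\lambda^*\mathbf q$, and Lemma 5 shows that it is exclusive.

($2\Rightarrow1$): If $\lambda\mathbf q\in\mathcal I(H)$, then $0<\lambda<\lambda^*$ by (3). Shrink the events of an exclusive system with vector $\lambda^*\mathbf q$ until the vector is $\lambda\mathbf q$. The system remains exclusive. ∎

**Remark 2.** Theorem 3 also needs connectedness, which [5] uses in the proof of its Lemma 27. Take one event with a private variable, together with three further events in which each pair shares a variable of its own. Let $\mathbf q=(1,0.3,0.3,0.3)$. Both interiors contain $\lambda\mathbf q$ exactly when $0<\lambda<1$, so condition 3 holds. Condition 2 fails, because three such events of equal probability above $\frac14$ cannot be exclusive [5, proof of Theorem 7].
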